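\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ord}{ord}

\title{Vector-Valued Jack Polynomials in Closed Form\\ and the Arithmetic of Their Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector-valued Jack polynomials are the joint eigenfunctions of the Cherednik--Dunkl operators on polynomials with values in an irreducible $\Sg_N$-module. They were defined by Griffeth, and Dunkl and Luque computed them recursively along a Yang--Baxter graph. We solve this recursion for every module and every label. The result is a sum over the fillings of Knop and Sahi, in which hook lengths become elements of the group algebra. We deduce an explicit denominator, which is the least one for generic shapes, and a lower bound for the order of each pole. We then show that the exact orders obey no rule of hook type: in an explicit family the order is $4$ or $5$ according to whether a cubic form in the parts vanishes, and it is undecidable whether a given order is attained in a linear family of labels. The results carry over to the shifted polynomials.
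\end{abstract}

\section{Introduction}

A partition $\lambda$ of $N$ determines an irreducible $\Sg_N$-module $V_\lambda$. Griffeth \cite{Gr} showed that the $V_\lambda$-valued polynomials in $N$ variables have a basis $(J_{v,\tau})$ of joint eigenfunctions of the Cherednik--Dunkl operators. It is indexed by a weight $v\in\N^N$ and a tableau $\tau$ of shape $\lambda$, and it depends rationally on a parameter $\alpha$. The main theorem of Dunkl and Luque \cite[Theorem~4.1]{DL} produces $J_{v,\tau}$ by following a path in a Yang--Baxter graph; a $(q,t)$-version is in \cite{DL2}. Each non-affine edge of the path contributes a two-term operator and a denominator. This leaves two questions. What are the coefficients of $J_{v,\tau}$? And which denominators survive, so that they obstruct the specialization of $\alpha$?

For the trivial module, Knop and Sahi \cite{KS} expressed the polynomial as a sum over admissible fillings of the diagram of $v$, with one denominator per cell. Haglund, Haiman and Loehr \cite{HHL} extended this to Macdonald polynomials. For other modules one can multiply out the operators on a path, as in the alcove walk formulas of Ram and Yip \cite{RY} and Saied \cite{Sa}, but such a sum retains every denominator of the path. Griffeth \cite[Section~5]{Gr2} proves regularity for labels that can be reached without meeting a vanishing denominator. Cancellation of poles along paths has been studied for scalar polynomials by Carr\'e, Goncalves and Luque \cite{CGL}. To our knowledge no analogue of the Knop--Sahi formula was available for general $\lambda$.

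We prove such a formula, with no restriction on $\lambda$, $v$ or $\tau$ (Theorem~\ref{closed}). The fillings are exactly those of Knop and Sahi, and their weights are elements of $\Q(\alpha)[\Sg_N]$ that do not depend on $\lambda$. The plan of the proof is also theirs. The new point is that the role of a leg length is played by a difference of two Jucys--Murphy elements.

The eigenvalues of these elements are contents of corners. This leads to two explicit products of linear forms, $\mathfrak r_{v,\tau}$ over removable boxes and $\mathfrak a_{v,\tau}$ over addable boxes. The least common denominator $\mathfrak d_{v,\tau}$ of the coefficients of $J_{v,\tau}$ satisfies
\[
\frac{\mathfrak r_{v,\tau}}{\gcd(\mathfrak a_{v,\tau},\mathfrak r_{v,\tau})}\ \Big|\ \mathfrak d_{v,\tau}\ \Big|\ \mathfrak r_{v,\tau}
\]
(Theorem~\ref{denom}). The two bounds agree for generic shapes, in the sense of Corollary~\ref{generic}.

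One would like to close the remaining gap by a rule that reads $\mathfrak d_{v,\tau}$ from the pattern of vanishing factors. We show that there is no such rule. Theorem~\ref{cubic} gives a family with six integer parameters in which this pattern at $\alpha=-3$ is constant, while the order of the pole drops from $5$ to $4$ exactly on a cubic hypersurface. Several copies of this family encode an arbitrary Diophantine equation (Corollary~\ref{undec}).

The paper is arranged as follows. Section~\ref{sYB} fixes the notation and states the rules of the graph. Section~\ref{sClosed} proves the closed formula, and Section~\ref{sDen} treats the denominators. Section~\ref{sCubic} is devoted to the cubic. In Section~\ref{sShift} the results are transferred to the shifted polynomials.

\section{The Yang--Baxter construction}\label{sYB}

\subsection{Tableaux and weights}

We write operators on the left, so products appear in the order opposite to that of \cite{DL}. Permutations are composed as functions. We denote by $s_{ij}$ the transposition of $i$ and $j$, with $s_{ii}=1$, and set $s_i=s_{i,i+1}$. The cycle $\theta_m=s_{m-1}\cdots s_1$ sends $1$ to $m$ and $i$ to $i-1$ for $2\le i\le m$. The group of permutations of $\{m+1,\dots,N\}$ is denoted by $\Sg_{>m}$.

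A \emph{reverse standard tableau} (RST) of shape $\lambda$ is a numbering of its boxes by $1,\dots,N$ that decreases along rows and columns. The content of a box is its column index minus its row index, and $\CT_\tau[i]$ is the content of the box of $\tau$ containing $i$. The RST form a basis of $V_\lambda$ over $\Q(\alpha)$. With $b=1/(\CT_\tau[i]-\CT_\tau[i+1])$, the seminormal action is
\[
s_i\tau=\begin{cases}
b\tau&\text{if } b=\pm1,\\
b\tau+\tau^{(i,i+1)}&\text{if } 0<b\le\frac12,\\
b\tau+(1-b^2)\tau^{(i,i+1)}&\text{otherwise,}
\end{cases}
\]
where $\tau^{(i,i+1)}$ is $\tau$ with $i$ and $i+1$ exchanged. We use the following classical facts (see \cite{OV}). The Jucys--Murphy elements $\omega_i=\sum_{j>i}s_{ij}$ satisfy $\omega_i\tau=\CT_\tau[i]\tau$ and $\omega_is_i=s_i\omega_{i+1}+1$, and $\omega_i$ commutes with $\Sg_{>i}$. The entries of $\tau$ larger than $m$ occupy a partition $\mu$, and $\tau$ generates a copy of $V_\mu$ under $\Sg_{>m}$.

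For $v\in\N^N$, the rank permutation and the spectral vector are
\[
\sigma_v(i)=\#\{r:v_r>v_i\}+\#\{r\le i:v_r=v_i\},\qquad
\zeta_{v,\tau}[i]=\alpha v_i+\CT_\tau[\sigma_v(i)].
\]
Let $v^+$ be the decreasing rearrangement of $v$ and $\prec$ the strict dominance order. We write $u\lhd v$ if $u^+\prec v^+$, or if $u^+=v^+$ and $u\prec v$.

\subsection{The rules of the graph}

The group $\Sg_N$ acts diagonally on $M_\lambda=\Q(\alpha)[x_1,\dots,x_N]\otimes V_\lambda$, with $w$ sending $x_i$ to $x_{w(i)}$. Let $J_v\colon V_\lambda\to M_\lambda$ be the linear map $\tau\mapsto J_{v,\tau}$. An operator written to the left of $J_v$ acts on $M_\lambda$, and one written to the right acts on $V_\lambda$.

\begin{Theorem}[{\cite[Theorem~4.1]{DL}}]\label{rules}
The Jack polynomials satisfy $J_{0,\tau}=1\otimes\tau$ and the following rules.
\begin{enumerate}
\item[\rm(J1)] $J_{(v_2,\dots,v_N,v_1+1)}=x_N\theta_NJ_v$.
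\item[\rm(J2)] If $v_i<v_{i+1}$, then $J_{s_iv,\tau}=\Bigl(s_i+\frac1{\zeta_{v,\tau}[i+1]-\zeta_{v,\tau}[i]}\Bigr)J_{v,\tau}$.
\item[\rm(J3)] If $v_i=v_{i+1}$, then $s_iJ_v=J_vs_{\sigma_v(i)}$.
\item[\rm(J4)] $J_{v,\tau}-x^v\otimes\sigma_v^{-1}\tau$ involves only monomials $x^u$ with $u\lhd v$.
\end{enumerate}
\end{Theorem}

Rule (J3) gathers the edges called falls and jumps in \cite{DL}. They give the first two cases of the seminormal action, and the third follows from $s_i^2=1$.

\section{A closed formula}\label{sClosed}

\subsection{Crossing the trailing zeros}

For $v\ne0$, let $m$ be the largest index with $v_m>0$, and set, as in \cite{KS},
\[
v^*=(v_m-1,v_1,\dots,v_{m-1},0,\dots,0).
\]
For $i<m$, the condition $v_m>v_i$ is equivalent to $v^*_1\ge v^*_{i+1}$. Hence
\begin{equation}\label{sigmastar}
\sigma_{v^*}=\sigma_v\theta_m .
\end{equation}
Both permutations fix every $l>m$. By (J3), $wJ_{v^*}=J_{v^*}w$ for $w\in\Sg_{>m}$. For $l>m$ set
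\[
Y_l=\sum_{r>m,\ r\ne l}s_{lr}.
\]
All the elements of $\Q(\alpha)[\Sg_N]$ inverted in this section have the form $d\alpha+y$ with $d>0$ and $y\in\Q[\Sg_N]$, so the inverses exist.

\begin{Proposition}\label{recursion}
With $Z=\alpha v_m+\omega_{\sigma_v(m)}$, one has
\[
J_v=x_m\theta_mJ_{v^*}+\sum_{l>m}s_{ml}\,x_m\theta_mJ_{v^*}\,(Z-Y_l)^{-1}.
\]
\end{Proposition}

\begin{proof}
Since $\sigma_v(m)\le m$, the element $Z$ commutes with $\Sg_{>m}$. For $i>m$ set $\varrho_i=(Z-\omega_i)^{-1}$. From $(Z-\omega_i)s_i=s_i(Z-\omega_{i+1})-1$ one obtains
\begin{equation}\label{resolvent}
s_i\varrho_{i+1}+\varrho_{i+1}\varrho_i=\varrho_is_i .
\end{equation}
For $m\le j\le N$, let $v^{(j)}$ be obtained from $v$ by moving the part $v_m$ to position $j$, and set $G_j=x_j\theta_jJ_{v^*}$. We claim that
\begin{equation}\label{claim}
J_{v^{(j)}}=G_j+\sum_{l>j}G_l\,\varrho_{j+1}\,s_{j+1}s_{j+2}\cdots s_{l-1}.
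\end{equation}
For $j=N$ this is (J1). Suppose it holds for $j+1$. In $v^{(j+1)}$, position $j$ carries a zero of rank $j+1$, and position $j+1$ has rank $\sigma_v(m)$. Thus (J2) reads
\[
J_{v^{(j)}}=s_jJ_{v^{(j+1)}}+J_{v^{(j+1)}}\varrho_{j+1}.
\]
One has $s_jG_{j+1}=G_j$. For $l>j+1$ one has $s_j\theta_l=\theta_ls_{j+1}$, and so $s_jG_l=G_ls_{j+1}$. As $\varrho_{j+1}$ commutes with $s_{j+2},\dots,s_{l-1}$, we get
\[
J_{v^{(j)}}=G_j+G_{j+1}\varrho_{j+1}+\sum_{l>j+1}G_l\,(s_{j+1}\varrho_{j+2}+\varrho_{j+2}\varrho_{j+1})\,s_{j+2}\cdots s_{l-1}.
\]
By \eqref{resolvent}, this is \eqref{claim}.

Now take $j=m$ and put $\gamma=s_{m+1}\cdots s_{l-1}$. Since $\gamma(l)=m+1$, we have $\varrho_{m+1}\gamma=\gamma(Z-Y_l)^{-1}$. Moreover $J_{v^*}\gamma=\gamma J_{v^*}$ and $\theta_l\gamma=\gamma^{-1}s_m\gamma\theta_m=s_{ml}\theta_m$. The result follows from $x_ls_{ml}=s_{ml}x_m$.
\end{proof}

\subsection{Admissible fillings and their weights}

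The \emph{cells} of $v$ are the pairs $(i,j)$ with $1\le j\le v_i$; the word box is reserved for $\lambda$. We list the cells as $\beta_1,\dots,\beta_n$, where $n=|v|$, by increasing $j$ and, for equal $j$, by decreasing $i$. We write $\beta_p=(i_p,j_p)$.

\begin{Definition}
For a cell $\beta=(i,j)$ set
\[
D(\beta)=\{r>i:v_r<j\}\cup\{r<i:v_r<j-1\}.
\]
The \emph{hook operators} of $\beta$ are $H(\beta,i)=1$ and, for $l\in D(\beta)$,
\[
H(\beta,l)=\alpha(v_i-j+1)+\sum_{r:\ \sigma_v(r)>\sigma_v(i)}s_{ir}\ -\sum_{r\in D(\beta)\setminus\{l\}}s_{lr}.
\]
\end{Definition}

\begin{Lemma}\label{shiftcells}
One has $\beta_1=(m,1)$ and $D(\beta_1)=\{m+1,\dots,N\}$. The map $(1,j)\mapsto(m,j+1)$, $(i+1,j)\mapsto(i,j)$ is an order-preserving bijection from the cells of $v^*$ to $\beta_2,\dots,\beta_n$. It preserves $v_i-j$ and the rank of the row, and it transforms the sets $D$ by $\theta_m$.
\end{Lemma}

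\begin{proof}
The first assertion and the order are clear, and the ranks are given by \eqref{sigmastar}. For the cell $(1,j)$ of $v^*$, the image of $D$ under $\theta_m$ is $\{r<m:v_r<j\}\cup\{r>m\}=D(m,j+1)$. For the cell $(i+1,j)$ only row $1$ needs attention. It lies in $D$ if and only if $v_m-1<j-1$, which is the condition for $m\in D(i,j)$.
\end{proof}

A \emph{filling} $F$ assigns an element of $\{1,\dots,N\}$ to each cell. We set $F(i,0)=i$ and $x^F=\prod_px_{F(\beta_p)}$. The filling is \emph{admissible} ($0$-admissible in \cite{KS}) if, for every cell $(i,j)$,
\[
F(i,j)\ne F(r,j)\quad(r>i,\ v_r\ge j),\qquad F(i,j)\ne F(r,j-1)\quad(r<i,\ v_r\ge j-1).
\]
To any filling we attach indices $l_p$ and permutations $\pi_p$ by
\begin{equation}\label{lp}
\pi_0=1,\qquad l_p=\pi_{p-1}^{-1}(F(\beta_p)),\qquad \pi_p=\pi_{p-1}s_{i_pl_p}.
\end{equation}
Thus $F(\beta_p)=\pi_p(i_p)$, and $F\mapsto(l_1,\dots,l_n)$ is a bijection from all fillings onto $\{1,\dots,N\}^n$.

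\begin{Lemma}\label{bij}
The filling $F$ is admissible if and only if $l_p\in D(\beta_p)\cup\{i_p\}$ for all $p$. In that case $l_p=i_p$ exactly when $F(i_p,j_p)=F(i_p,j_p-1)$.
\end{Lemma}

\begin{proof}
The definition shows that $D(\beta_1)\subseteq D(\beta_2)\subseteq\cdots$. Suppose that $l_q\in D(\beta_q)\cup\{i_q\}$ for $q<p$, and write $\beta_p=(i,j)$. An index $r\notin D(\beta_p)$ can be moved by $s_{i_ql_q}$, $q<p$, only when $i_q=r$. So $\pi_{p-1}(r)$ is the last entry of row $r$ read before $\beta_p$. This entry is $F(r,j)$ if $r>i$, and $F(r,j-1)$ if $r\le i$. Therefore the values forbidden at $\beta_p$ are exactly the $\pi_{p-1}(r)$ with $r\notin D(\beta_p)\cup\{i\}$. Both assertions follow by induction on $p$.
\end{proof}

\begin{Theorem}\label{closed}
For an admissible filling $F$ set
\[
W_F=\pi_n\,H(\beta_n,l_n)^{-1}\cdots H(\beta_1,l_1)^{-1}\in\Q(\alpha)[\Sg_N].
\]
For every partition $\lambda$, every weight $v$ and every RST $\tau$ of shape $\lambda$,
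\begin{equation}\label{main}
J_{v,\tau}=\sum_{F\ \mathrm{admissible}}x^F\otimes W_F\,\sigma_v^{-1}\tau .
\end{equation}
\end{Theorem}

\begin{proof}
Set $E_v=J_v\sigma_v$. Since $\sigma_v$ fixes the indices larger than $m$, one has $\sigma_v^{-1}(Z-Y_l)\sigma_v=H(\beta_1,l)$. By \eqref{sigmastar}, Proposition~\ref{recursion} becomes
\[
E_v=\sum_{l\in D(\beta_1)\cup\{m\}}s_{ml}\,x_m\,\bigl(\theta_mE_{v^*}\theta_m^{-1}\bigr)\,H(\beta_1,l)^{-1}.
\]
Conjugation by $\theta_m$ relabels the indices of all variables and transpositions, and it fixes the map $E_0\colon\tau\mapsto1\otimes\tau$. By Lemma~\ref{shiftcells} and induction on $n$,
\[
E_v=\sum(s_{i_1l_1}x_{i_1})\cdots(s_{i_nl_n}x_{i_n})\,E_0\,H(\beta_n,l_n)^{-1}\cdots H(\beta_1,l_1)^{-1},
\]
where each $l_p$ runs over $D(\beta_p)\cup\{i_p\}$. Moving the transpositions to the right turns the product in front of $E_0$ into $x_{\pi_1(i_1)}\cdots x_{\pi_n(i_n)}\pi_n$. Lemma~\ref{bij} now gives \eqref{main}.
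\end{proof}

\begin{Example}
Let $\lambda=(N)$. Every transposition acts by $1$, so for $l\in D(\beta)$ the operator $H(\beta,l)$ is the scalar
\[
\alpha(v_i-j+1)+1+\#\{r>i:j\le v_r\le v_i\}+\#\{r<i:j\le v_r+1\le v_i\}.
\]
This is the hook length of \cite{KS}, and \eqref{main} is the formula of Knop and Sahi.
\end{Example}

\begin{Example}\label{ex020}
Let $\lambda=(2,1)$, $\CT_\tau=[1,-1,0]$ and $v=(0,2,0)$. Then $D(2,1)=\{3\}$ and $D(2,2)=\{1,3\}$. The nontrivial hook operators are $2\alpha+s_1+s_2$ and $\alpha+s_1+s_2-s_{13}$. They multiply $\eta=s_1\tau$ by $2\alpha+1$ and $\alpha+2$. The six fillings give
\[
J_{v,\tau}=x_2^2\otimes\eta+\frac{x_1x_2\otimes s_1\eta+x_2x_3\otimes s_2\eta}{\alpha+2}
+\frac{x_3^2\otimes s_2\eta}{2\alpha+1}+\frac{x_1x_3\otimes s_2s_1\eta+x_2x_3\otimes\eta}{(\alpha+2)(2\alpha+1)}.
\]
The path in the graph also carries the denominator $\alpha+1$, which does not appear here.
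\end{Example}

\section{Denominators}\label{sDen}

\subsection{Corners of a partition}

For a partition $\mu$ set
\[
A_\mu(z)=\prod_a(z-a),\qquad R_\mu(z)=\prod_r(z-r),
\]
where $a$ runs over the contents of the addable boxes of $\mu$ and $r$ over those of its removable boxes. These contents interlace, so $A_\mu$ and $R_\mu$ are coprime and $\deg A_\mu=\deg R_\mu+1$. The scalar identity behind the next lemma goes back to Kerov \cite{Ker}.

\begin{Lemma}\label{corner}
Let $g$ be a vector of an $\Sg_{>m-1}$-module that generates a copy of $V_\mu$ under $\Sg_{>m}$. Set
\[
P(z)=R_\mu(z)+\sum_{l>m}s_{ml}\,\frac{R_\mu(z)-R_\mu(Y_l)}{z-Y_l}\in\Z[z][\Sg_N].
\]
Then $R_\mu(Y_l)g=0$ for all $l>m$, and $(z-\omega_m)P(z)g=A_\mu(z)g$.
\end{Lemma}

\begin{proof}
We may assume that the module is induced from $V_\mu$ and generated by $g$. The element $Y_l$ is conjugate to $\omega_{m+1}$ under $\Sg_{>m}$. It is therefore diagonalizable on $V_\mu$, with the removable contents as eigenvalues. This proves the first assertion. From $(z-\omega_m)s_{ml}=s_{ml}(z-Y_l)-1$ we then obtain
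\[
(z-\omega_m)P(z)g=R_\mu(z)\Bigl(z-\sum_{l>m}(z-Y_l)^{-1}\Bigr)g .
\]
The operator on the right commutes with $\Sg_{>m}$. So it acts on $V_\mu$ by a scalar $Q(z)$, which is a monic polynomial of degree $\deg R_\mu+1$.

Let $\nu$ be obtained from $\mu$ by adding a box of content $a$, and let $\bar g\ne0$ be the projection of $g$ on the summand $V_\nu$ of the induced module. Since $P(z)$ commutes with $\Sg_{>m}$, the coefficients of $P(z)\bar g$ lie in the copy of $V_\mu$ inside $V_\nu$, where $\omega_m$ acts by $a$. Thus $Q(z)\bar g=(z-a)P(z)\bar g$, and $Q(a)=0$. Hence $Q=A_\mu$.
\end{proof}

\subsection{The corner products}

Fix $(v,\tau)$ and a cell $\beta=(i,j)$. By Lemma~\ref{shiftcells} and induction, $\sigma_v(D(\beta))$ consists of the $\#D(\beta)$ largest elements of $\{1,\dots,N\}$. These entries occupy a partition $\mu(\beta)$ in $\tau$.

\begin{Definition}
With $z(\beta)=\alpha(v_i-j+1)+\CT_\tau[\sigma_v(i)]$, set
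\[
\mathfrak a_{v,\tau}=\prod_\beta A_{\mu(\beta)}(z(\beta)),\qquad
\mathfrak r_{v,\tau}=\prod_\beta R_{\mu(\beta)}(z(\beta)).
\]
\end{Definition}

We write $\ord_{\alpha_0}$ for the order of vanishing at $\alpha_0$. For $0\ne f\in M_\lambda$, let $\pol_{\alpha_0}f$ be the maximum of $-\ord_{\alpha_0}$ over the coordinates of $f$ in the basis $(x^u\otimes\tau)$.

\begin{Theorem}\label{denom}
One has $\mathfrak r_{v,\tau}J_{v,\tau}\in\Z[\alpha][x_1,\dots,x_N]\otimes\Z[\Sg_N]\tau$. For every $\alpha_0$,
\[
\ord_{\alpha_0}\mathfrak r_{v,\tau}-\ord_{\alpha_0}\mathfrak a_{v,\tau}\ \le\ \pol_{\alpha_0}J_{v,\tau}\ \le\ \ord_{\alpha_0}\mathfrak r_{v,\tau}.
\]
\end{Theorem}

\begin{proof}
Let $\mu=\mu(\beta_1)$, $z=z(\beta_1)$ and $g=x_m\theta_mJ_{v^*,\tau}$. The map $x_m\theta_mJ_{v^*}$ commutes with $\Sg_{>m}$, and $Z$ acts by $z$ on the $\Sg_{>m}$-module generated by $\tau$. Proposition~\ref{recursion} and Lemma~\ref{corner} therefore give
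\[
R_\mu(z)J_{v,\tau}=P(z)g,\qquad A_\mu(z)g=(z-\omega_m)R_\mu(z)J_{v,\tau}.
\]
Elements of $\Z[\alpha][\Sg_N]$ do not increase $\pol_{\alpha_0}$, and $\pol_{\alpha_0}g=\pol_{\alpha_0}J_{v^*,\tau}$. By Lemma~\ref{shiftcells},
\[
\mathfrak r_{v,\tau}=R_\mu(z)\,\mathfrak r_{v^*,\tau},\qquad \mathfrak a_{v,\tau}=A_\mu(z)\,\mathfrak a_{v^*,\tau}.
\]
By induction on $|v|$, the identity for $R_\mu(z)J_{v,\tau}$ gives the integrality and the upper bound, and the identity for $A_\mu(z)g$ gives the lower bound.
\end{proof}

For $v=(d,0,\dots,0)$, the same quotients $A_\mu/R_\mu$ arise in Dunkl's telescoping of Griffeth's norm formula \cite{Du}.

\begin{Example}
In Example~\ref{ex020} the shapes $\mu(\beta)$ are $(1)$ and $(1,1)$. One finds $\mathfrak r=(2\alpha+1)(\alpha+2)$ and $\mathfrak a=4\alpha^2(\alpha+1)(\alpha+3)$. These are coprime, so $\mathfrak r$ is the least denominator.
\end{Example}

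A partition with $k$ removable boxes is described by its $2k$ \emph{side lengths}. These are the gaps between its consecutive addable and removable contents, and they are arbitrary positive integers.

\begin{Corollary}\label{generic}
Fix positive integers $v_1,\dots,v_m$ and $k\ge m$. Let $\lambda$ have $k$ removable boxes, let $\tau$ have the entries $1,\dots,m$ in removable boxes, and let $v=(v_1,\dots,v_m,0,\dots,0)$. If the side lengths of $\lambda$ avoid finitely many affine hyperplanes, then $\mathfrak r_{v,\tau}$ is the least common denominator in $\Q[\alpha]$ of the coefficients of $J_{v,\tau}$.
\end{Corollary}

\begin{proof}
Assume that all side lengths are at least $2$. Each $\mu(\beta)$ is $\lambda$ with some removable boxes deleted. Deleting a box of content $c$ makes $c$ addable and $c\pm1$ removable. So a root contributed by $\beta=(i,j)$ to $\mathfrak a_{v,\tau}$ or $\mathfrak r_{v,\tau}$ has the form $(c+e-c')/d$. Here $c$ is an addable or removable content of $\lambda$, $e\in\{0,\pm1\}$, $c'=\CT_\tau[\sigma_v(i)]$ and $d=v_i-j+1$.

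Regard this root as an affine function of the side lengths. If $c\ne c'$, its linear part determines $c'$ and $d$, hence $\beta$; and one cell never gives the same root to both products. If $c=c'$, the root is $0$ for $\mathfrak a_{v,\tau}$ and $\pm1/d$ for $\mathfrak r_{v,\tau}$. So the two products are coprime outside finitely many hyperplanes, and Theorem~\ref{denom} applies.
\end{proof}

\section{Poles governed by a cubic equation}\label{sCubic}

\subsection{A family of labels}

Let $\mathbf n=(n_1<\dots<n_{6k})$ be positive integers, cut into $k$ consecutive sextuples. We name the terms of a sextuple
\[
b_1<a_1<c_1<c_2<a_2<b_2,
\]
call $b_1,b_2$ \emph{vertical} and the four others \emph{horizontal}, and set
\[
\Delta=\det\begin{pmatrix}1&a_1+a_2&a_1a_2\\1&b_1+b_2&b_1b_2\\1&c_1+c_2&c_1c_2\end{pmatrix}.
\]
The equation $\Delta=0$ is the classical condition for three pairs of points on a line to be in involution.

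Let $\lambda$ be the partition with $8k$ rows whose numbers $\lambda_i-i$ are $3n+1$ for each horizontal $n$, and $3n,3n+1$ for each vertical $n$. Each term $n$ of $\mathbf n$ corresponds to a removable domino of $\lambda$ with contents $3n$ and $3n+1$. This domino is horizontal or vertical as $n$ is. Deleting all $6k$ dominoes leaves a partition $\mu$, whose removable boxes have the contents $3n-1$.

Let $\tau$ be any RST in which the domino of $n_j$ contains $2(6k-j)+1$ and $2(6k-j)+2$. Let $v$ consist of the $k$ blocks
\[
(a_1,a_2,b_1,b_2,c_1,c_2,\ a_1,a_2,b_1,b_2,c_1,c_2),
\]
in the order of the sextuples, followed by zeros. We set $J(\mathbf n)=J_{v,\tau}$.

\begin{Theorem}\label{cubic}
The order of the pole of $J(\mathbf n)$ at $\alpha=-3$ is
\[
5k-\#\{\text{sextuples with }\Delta=0\}.
\]
\end{Theorem}

\begin{Example}
For $\mathbf n=(1,2,3,4,5,6)$ one has $\lambda=(20,20,19,17,15,13,11,11)$ and $\Delta=0$, so the order is $4$. For $\mathbf n=(1,2,3,4,5,7)$ one has $\lambda=(23,23,19,17,15,13,11,11)$ and $\Delta=2$, so the order is $5$.
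\end{Example}

The proof takes the next three subsections. We set $\eps=\alpha+3$, write $\ord$ and $\pol$ for the orders at $\eps=0$, and let $\mathcal O\subset\Q(\alpha)$ be the ring of functions regular there. The tableau $\tau$ is fixed, and $J_u$, $\zeta_u$ now stand for $J_{u,\tau}$, $\zeta_{u,\tau}$. If $u$ is a rearrangement of $v$, the components of $\zeta_u$ at the first and second occurrences of $n$ are
\begin{equation}\label{letters}
\eps n+1,\ \ \eps n\quad(n\text{ horizontal}),\qquad\qquad \eps n,\ \ \eps n+1\quad(n\text{ vertical}).
\end{equation}

\subsection{Reduction to twelve positions}

Let $u^0=(n_1,n_1,n_2,n_2,\dots,n_{6k},n_{6k},0,\dots,0)$.

\begin{Lemma}\label{root}
The polynomial $J_{u^0}$ is regular at $\eps=0$.
\end{Lemma}

\begin{proof}
Let $\beta=(i,j)$ be a cell of $u^0$. At $\alpha=-3$, the number $z(\beta)$ equals $3(j-1)$ or $3(j-1)+1$. The shape $\mu(\beta)$ is the union of $\mu$ and the dominoes of the terms $n<j-1$. A removable box of $\mu(\beta)$ that lies in $\mu$ has content congruent to $2$ modulo $3$. One that lies in such a domino has content less than $3(j-1)$. So $\mathfrak r_{u^0,\tau}$ does not vanish at $-3$, and Theorem~\ref{denom} applies.
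\end{proof}

The group $\Gamma=(\Sg_{12})^k$ permutes the positions inside each block. Let $U=\Gamma u^0$. For $u\in U$ let $w_u$ be the shortest element with $w_uu^0=u$, and set $f_u=w_uJ_{u^0}$. By (J3), the stabilizer of $u^0$ in $\Gamma$ acts on $J_{u^0}$ by signs. So $\Gamma$ permutes the $f_u$ transitively up to sign. Let $W$ be their span over $\Q(\alpha)$.

Every other element of $U$ dominates $u^0$. By (J4), for $u,u'\in U$ the coefficient of $x^{u'}$ in $f_u$ is zero if $u'\ne u$, and is a nonzero constant vector if $u'=u$. Together with Lemma~\ref{root}, this shows that the $f_u$ are a basis of $W$ and that
\begin{equation}\label{coords}
\pol\sum_u\kappa_uf_u=\max_u(-\ord\kappa_u).
\end{equation}
By (J2), each $J_u$ with $u\in U$ equals $f_u$ plus a combination of vectors $f_{u'}$ in which $u'$ has fewer inversions than $u$. So the $J_u$ are a second basis of $W$.

Also by (J2), $J_v$ is obtained from $J_{u^0}$ by applying $k$ commuting operators. Each lies in the group algebra of one factor of $\Gamma$ and, by \eqref{letters}, depends only on the corresponding sextuple. Hence the coordinates of $J_v$ on the $f_u$ are the products of the coordinates obtained for the $k$ sextuples separately. By \eqref{coords}, the pole orders add.

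It remains to treat $k=1$. From now on we keep only the first twelve components of $u$ and $\zeta_u$.

\subsection{Linear forms and vanishing conditions}

Let $\Lambda$ be the $\mathcal O$-module of linear forms $\varphi\colon W\to\Q(\alpha)$ such that $\varphi(f_u)\in\mathcal O$ for all $u$. By \eqref{coords},
\begin{equation}\label{dual}
\pol J_v=\max_{\varphi\in\Lambda}\bigl(-\ord\varphi(J_v)\bigr).
\end{equation}
We describe $\Lambda$ by an ideal. Its definition is in the spirit of the wheel conditions of \cite{FJMM,Ka}, imposed here on the spectral variables.

\begin{Definition}
A \emph{pairing} $\mathcal P$ is a division of $\{1,\dots,12\}$ into six ordered pairs $(p,q)$. It defines the affine subspace
\[
L_{\mathcal P}=\{z:\ z_p=z_q+1\text{ for all }(p,q)\in\mathcal P\}.
\]
A pair is \emph{reversed} if $p>q$, and $\mathcal P$ is \emph{low} if it has at most one reversed pair. Let $I\subset\Q[z_1,\dots,z_{12}]$ be the ideal of polynomials that vanish on $L_{\mathcal P}$ for every low $\mathcal P$. Let $I_{\mathcal O}$ be its $\mathcal O$-span.
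\end{Definition}

We shall use the following remark several times.

\medskip
\noindent$(*)$\quad Let $z^\circ\in\Q^{12}$, and suppose that $g\in\Q[z]$ vanishes on $L_{\mathcal P}$ for each low $\mathcal P$ with $z^\circ\in L_{\mathcal P}$. Then $gg_1\in I$ for some $g_1\in\Q[z]$ with $g_1(z^\circ)\ne0$.
\medskip

Indeed, for each remaining low pairing, take as a factor of $g_1$ one of its equations that fails at~$z^\circ$.

\begin{Lemma}\label{stable}
Set $d=z_i-z_{i+1}$. The ideal $I$ is stable under the operator
\[
(S_ig)(z)=\frac1d\,g(z)+\Bigl(1-\frac1d\Bigr)g(s_iz).
\]
\end{Lemma}

\begin{proof}
The function $S_ig$ is a polynomial, and $d$ is not identically zero on any $L_{\mathcal P}$. So it suffices to show that $(d-1)g(s_iz)$ vanishes on $L_{\mathcal P}$ when $g\in I$ and $\mathcal P$ is low. If $(i,i+1)\in\mathcal P$, then $d=1$ there. Otherwise $s_i\mathcal P$ has no more reversed pairs than $\mathcal P$, and $g(s_iz)=0$ there.
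\end{proof}

For $u\in U$ set
\[
\rho(u)=\prod_{i<j,\ u_i>u_j}\Bigl(1+\frac1{\zeta_u[i]-\zeta_u[j]}\Bigr).
\]
By \eqref{letters}, $\zeta_u=\bar\zeta_u+\eps u$ with $\bar\zeta_u\in\{0,1\}^{12}$. A factor of $\rho(u)$ has order $-1$ if $\bar\zeta_u[i]=\bar\zeta_u[j]$, order $1$ if $(\bar\zeta_u[i],\bar\zeta_u[j])=(0,1)$, and order $0$ otherwise.

\begin{Proposition}\label{forms}
For $g\in I_{\mathcal O}$ define a linear form on $W$ by
\[
\varphi_g(J_u)=\eps^{-1}\rho(u)\,g(\zeta_u).
\]
Then $\Lambda=\{\varphi_g:g\in I_{\mathcal O}\}$.
\end{Proposition}

\begin{proof}
1. We first show that $\varphi_g\circ s_i=\varphi_{S_ig}$. Set $e_u=J_u/\rho(u)$ and $d=\zeta_u[i]-\zeta_u[i+1]$. If $u_i\ne u_{i+1}$, then $\zeta_{s_iu}=s_i\zeta_u$ and
\[
s_ie_u=\frac1d\,e_u+\Bigl(1-\frac1d\Bigr)e_{s_iu}.
\]
For $u_i<u_{i+1}$ this is (J2), because $\rho(s_iu)=(1-1/d)\rho(u)$. The other case follows from $s_i^2=1$. So the two forms agree on $e_u$.

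If $u_i=u_{i+1}$, then (J3) gives $s_ie_u=e_u/d$, with $d=1$ for a horizontal part and $d=-1$ for a vertical part. We need $(1-1/d)g(s_i\zeta_u)=0$, which is clear for $d=1$. For $d=-1$, pair the positions that carry equal parts of $u$. This puts $s_i\zeta_u$ on a subspace $L_{\mathcal P}$ whose only reversed pair comes from the other vertical part. Hence $g(s_i\zeta_u)=0$.

\smallskip
2. The point
\[
z^0=\bar\zeta_{u^0}=(0,1,\ 1,0,\ 1,0,\ 1,0,\ 1,0,\ 0,1)
\]
lies on the subspace of the low pairing $(12,1),(2,11),(3,4),(5,6),(7,8),(9,10)$. Thus $g(\zeta_{u^0})\in\eps\mathcal O$, and $\varphi_g(J_{u^0})\in\mathcal O$, for all $g\in I_{\mathcal O}$. By step 1 and Lemma~\ref{stable}, $\varphi_g(wJ_{u^0})\in\mathcal O$ for all $w\in\Sg_{12}$. So $\varphi_g\in\Lambda$.

\smallskip
3. Let $u^1=(n_6,n_6,\dots,n_1,n_1)$, and let $\delta$ be the coordinate on $f_{u^1}$. The forms $\delta\circ w$ span $\Lambda$, so it remains to show that $\delta=\varphi_g$ for some $g$. Since $u^1$ has the largest number of inversions, $\delta(J_u)$ is $1$ for $u=u^1$ and $0$ otherwise.

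One has $\bar\zeta_{u^1}=z^0$. Each of the $15$ pairs of distinct parts contributes four factors to $\rho(u^1)$, of orders $-1,-1,1,0$. Hence $\ord\rho(u^1)=-15$. Consider
\[
g_0=(z_{12}-z_1-1)(z_1-\eps n_1)\prod_{j=2}^5(z_2-1-\eps n_j)(z_{11}-\eps n_j)\prod_{2\le j<j'\le5}(z_{14-2j'}-\eps n_j).
\]
Each of its $16$ factors has order $1$ at $\zeta_{u^1}$.

Suppose that $\bar\zeta_u=z^0$ and $g_0(\zeta_u)\ne0$. By \eqref{letters}, $u_1$ and $u_{12}$ are vertical. The first two factors force $u_1=n_6$ and $u_{12}=n_1$. The next eight force $u_2$ and $u_{11}$ to be vertical, so \eqref{letters} gives $u_2=n_6$ and $u_{11}=n_1$. The positions $3,\dots,10$ then carry horizontal parts, and \eqref{letters} gives $u_3=u_4$, $u_5=u_6$, $u_7=u_8$ and $u_9=u_{10}$. The last product forces $u_4=n_5$, $u_6=n_4$ and $u_8=n_3$ in turn. Therefore $u=u^1$.

If $z^0\in L_{\mathcal P}$, the pair containing $1$ and the pair containing $12$ are both reversed. If $\mathcal P$ is low they coincide, and $z_{12}-z_1-1$ vanishes on $L_{\mathcal P}$. By $(*)$, $g_0g_1\in I_{\mathcal O}$ for some $g_1$ with $g_1(z^0)\ne0$.

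Finally, for each $u$ with $\bar\zeta_u\ne z^0$, multiply by a factor $z_i-\zeta_u[i]$ with $\bar\zeta_u[i]\ne z^0_i$. These factors take unit values at $\zeta_{u^1}$. The resulting $g\in I_{\mathcal O}$ satisfies $\varphi_g(J_u)=0$ for $u\ne u^1$, and
\[
\ord\varphi_g(J_{u^1})=-1-15+16=0.
\]
So $\varphi_g$ is a unit multiple of $\delta$.
\end{proof}

\subsection{The cubic}

Let $z^*=\bar\zeta_v=(1,1,0,0,\ 1,1,0,0,\ 1,1,0,0)$. In the next two lemmas $a_i,b_i,c_i$ are indeterminates. For $g\in\Q[z]$ we set
\[
\tilde g=g\bigl(z^*+(a_1,a_2,b_1,b_2,c_1,c_2,a_1,a_2,b_1,b_2,c_1,c_2)\bigr).
\]
We write $\Sigma_a=a_1+a_2$ and $\Pi_a=a_1a_2$, and likewise for $b$ and $c$, so that
\[
\Delta=\Pi_a(\Sigma_c-\Sigma_b)+\Pi_b(\Sigma_a-\Sigma_c)+\Pi_c(\Sigma_b-\Sigma_a).
\]

\begin{Lemma}\label{lowdeg}
If $g\in I$, the part of $\tilde g$ of degree at most $3$ is a constant multiple of $\Delta$.
\end{Lemma}

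\begin{proof}
Suppose that $a_i=b_j=c_l=t$. The six coordinates involving these variables read $t+1,t,t+1,t,t+1,t$ from left to right. They can be paired with no reversed pair. The three other variables give three pairs, of which one is reversed. Hence $\tilde g$ vanishes on the eight linear subspaces $a_i=b_j=c_l$, and so does its part $f$ of degree at most $3$.

Assume first that $f$ is symmetric in each of the three pairs of variables. Then
\[
f=f_0+f_a\Pi_a+f_b\Pi_b+f_c\Pi_c,
\]
where the coefficients are polynomials in $\Sigma_a,\Sigma_b,\Sigma_c$, and $f_a,f_b,f_c$ have degree at most $1$. On $a_1=b_1=c_1=t$, the quantities $t,\Sigma_a,\Sigma_b,\Sigma_c$ are independent, and $\Pi_a=t\Sigma_a-t^2$, with similar formulas for $b$ and $c$. Comparing powers of $t$ gives
\[
f_0=0,\qquad f_a\Sigma_a+f_b\Sigma_b+f_c\Sigma_c=0,\qquad f_a+f_b+f_c=0.
\]
So $(f_a,f_b,f_c)$ is a constant multiple of $(\Sigma_c-\Sigma_b,\Sigma_a-\Sigma_c,\Sigma_b-\Sigma_a)$, and $f\in\Q\Delta$.

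In general, decompose $f$ into components that are symmetric or antisymmetric in each pair. Each component vanishes on the eight subspaces. If a component is antisymmetric in some pairs, divide it by the corresponding differences $a_1-a_2$, $b_1-b_2$, $c_1-c_2$. None of these is identically zero on any of the eight subspaces. The quotient is symmetric, has degree at most $2$, and vanishes on the subspaces. By the first case it is zero.
\end{proof}

\begin{Lemma}\label{witness}
There are $g_3,g_4\in I$ such that the terms of lowest degree of $\tilde g_3$ and $\tilde g_4$ are $\Delta$ and $\prod_{i,j}(a_i-b_j)$, respectively.
\end{Lemma}

\begin{proof}
Set $y=z-z^*$, and let $\mathcal P$ be low with $z^*\in L_{\mathcal P}$. Each pair $(p,q)$ has $z^*_p=1$ and $z^*_q=0$, and $y_p=y_q$ on $L_{\mathcal P}$. Cut the positions into three consecutive groups of four. For each pair draw an arrow from the group of $p$ to the group of $q$, labelled by $y_p$.

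Each group has two outgoing and two incoming arrows. So the arrows that are not loops split into simple directed cycles. Every such cycle contains a reversed pair. Hence there is at most one cycle, and it is either a $2$-cycle or $1\to2\to3\to1$. In particular the first group carries a loop, so
\[
G_4=(y_1-y_3)(y_1-y_4)(y_2-y_3)(y_2-y_4)
\]
vanishes on $L_{\mathcal P}$. Clearly $\tilde G_4=\prod_{i,j}(a_i-b_j)$.

For $e=1,2$ set $P_e=y_1^e+y_2^e-y_3^e-y_4^e$ and $Q_e=y_5^e+y_6^e-y_7^e-y_8^e$. Loops contribute nothing to these sums. If the cycle $1\to2\to3\to1$ has successive labels $t_1,t_2,t_3$, then
\begin{equation}\label{PQ}
P_e=t_1^e-t_3^e,\qquad Q_e=t_2^e-t_1^e .
\end{equation}
For a $2$-cycle the same formulas hold with two of the $t_i$ equal, and with no cycle they hold with all three equal. They imply $P_2Q_1-Q_2P_1=P_1Q_1(t_3-t_2)$ and $P_1+Q_1=t_2-t_3$. Therefore
\[
G_3=P_2Q_1-Q_2P_1+P_1Q_1(P_1+Q_1)
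\]
vanishes on $L_{\mathcal P}$.

The polynomials $\tilde P_e$ and $\tilde Q_e$ are given by \eqref{PQ} with $(t_1,t_2,t_3)=(\Sigma_a,\Sigma_c,\Sigma_b)$, except for an extra term $-2(\Pi_a-\Pi_b)$ in $\tilde P_2$ and $-2(\Pi_c-\Pi_a)$ in $\tilde Q_2$. Hence
\[
\tilde G_3=-2(\Pi_a-\Pi_b)(\Sigma_c-\Sigma_a)+2(\Pi_c-\Pi_a)(\Sigma_a-\Sigma_b)=-2\Delta .
\]
Apply $(*)$ to $G_3$ and $G_4$ at $z^*$, and rescale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
We have reduced to $k=1$. The parts of $v$ are in the same relative order as $(2,5,1,6,3,4,2,5,1,6,3,4)$. The positions where $z^*$ is $1$ carry $2,5,3,4,1,6$, with six inversions. The positions where $z^*$ is $0$ carry $1,6,2,5,3,4$, also with six inversions. The inversions $(i,j)$ with $(z_i^*,z_j^*)=(0,1)$ are $(4,5)$, $(4,6)$, $(4,9)$, $(7,9)$ and $(8,9)$. Thus $\ord\rho(v)=-12+5=-7$. By \eqref{dual} and Proposition~\ref{forms},
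\[
\pol J_v=8-\min_{g\in I}\ord g(\zeta_v).
\]
Now $g(\zeta_v)$ is the value of $\tilde g$ at $\eps$ times the sextuple. By Lemma~\ref{lowdeg}, the minimum is at least $3$, and it is at least $4$ when $\Delta=0$. By Lemma~\ref{witness}, it is at most $4$, and it is at most $3$ when $\Delta\ne0$. So the order is $5$ if $\Delta\ne0$ and $4$ if $\Delta=0$.
\end{proof}

\subsection{No rule of hook type}

For $k=1$, the factors of $\mathfrak a_{v,\tau}$ and $\mathfrak r_{v,\tau}$ that vanish at $-3$ form the same pattern for all $\mathbf n$. Indeed, such a factor comes from a cell $(i,j)$ and a box of content $3(j-1)+z^*_i$. Then $j-1$ is a term of $\mathbf n$ and the box lies in its domino. The part of that domino contained in $\mu(i,j)$ is determined by the occurrences of $j-1$ to the right of position $i$. All of this depends only on the relative order of the parts. So the pattern does not determine the order of the pole. Adding linear conditions on the parts and contents does not help either.

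\begin{Corollary}\label{undec}
\leavevmode
\begin{enumerate}
\item[$1.$] For $k=1$, the set of $\mathbf n$ with $\pol_{-3}J(\mathbf n)=4$ is not a finite Boolean combination of linear inequalities and congruences with integer coefficients.
\item[$2.$] No algorithm decides, given an integer affine map $\Z^d\to\Z^{6k}$, whether its image contains a positive increasing sequence $\mathbf n$ with $\pol_{-3}J(\mathbf n)=4k$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For integers $x,y,t$, consider the sextuple
\begin{equation}\label{square}
(b_1,a_1,c_1,c_2,a_2,b_2)=(t,\dots,t)+2\,(1-x-y,\ -y,\ x-y,\ y-x-1,\ y,\ x+y).
\end{equation}
It is increasing if and only if $y>x\ge2$. The determinant is invariant under translation, and a direct computation gives $\Delta=16(y-x^2)$.

1. Take $t=2x+2y$. By Theorem~\ref{cubic}, a description of the stated kind would give one for $\{(x,x^2):x\ge2\}$. But an infinite set with such a description is semilinear, so it contains three collinear points.

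2. By Matiyasevich's theorem \cite{Ma}, no algorithm decides whether a polynomial with integer coefficients has a zero in integers $\ge2$. Introduce new unknowns for the sums and products that are needed, and use $2xx'=(x+x')^2-x^2-x'^2$. The equation becomes a system of linear equations in unknowns $x_1,y_1,\dots,x_k,y_k$, together with the conditions $x_s\ge2$ and $y_s=x_s^2$.

The integer solutions of the linear equations are either absent or the image of a computable affine map. In the second case, add free unknowns $t_1,\dots,t_k$ and compose with \eqref{square}. By Theorem~\ref{cubic}, a positive increasing $\mathbf n$ in the image with pole order $4k$ yields a solution of the whole system. Conversely, a solution yields such an $\mathbf n$ once $t_1\ll\dots\ll t_k$ are large enough.
\end{proof}

\section{Shifted vector-valued Jack polynomials}\label{sShift}

Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$, and define operators on $M_\lambda$ by
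\[
\varsigma_i=\partial_i\otimes1+s_i\otimes s_i,\qquad
\hat\Psi(f\otimes\tau)=(x_N+N-1)\,f(x_N-\alpha,x_1,\dots,x_{N-1})\otimes\theta_N\tau .
\]
One has $\varsigma_i^2=1$. By \cite[Section~7.2]{DL}, the shifted polynomials $\hat J_{v,\tau}$ satisfy $\hat J_{0,\tau}=1\otimes\tau$ and the rules (J1)--(J3), with the operators $x_N\theta_N$ and $s_i$ on $M_\lambda$ replaced by $\hat\Psi$ and $\varsigma_i$. Set
\[
X_i=\varsigma_i\cdots\varsigma_{N-1}\,\hat\Psi\,\varsigma_1\cdots\varsigma_{i-1}.
\]

\begin{Corollary}
The $X_i$ commute, and
\[
\hat J_{v,\tau}=\sum_{F\ \mathrm{admissible}}X^F\bigl(1\otimes W_F\sigma_v^{-1}\tau\bigr).
\]
Moreover $\pol_{\alpha_0}\hat J_{v,\tau}=\pol_{\alpha_0}J_{v,\tau}$ for every $\alpha_0$. Hence the results on poles in Sections~\ref{sDen} and~\ref{sCubic} hold for the shifted polynomials.
\end{Corollary}

\begin{proof}
As in the scalar case \cite{Kn}, consider the linear map $\Xi\colon J_{v,\tau}\mapsto\hat J_{v,\tau}$. The rules and $\varsigma_i^2=1$ give $\Xi s_i=\varsigma_i\Xi$ and $\Xi x_N\theta_N=\hat\Psi\Xi$. Since $x_i=s_i\cdots s_{N-1}(x_N\theta_N)s_1\cdots s_{i-1}$, we get $\Xi x_i=X_i\Xi$.

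The operator $X_i-x_i$ does not raise the degree, and it has coefficients in $\Q[\alpha]$. So $\Xi$ is unitriangular over $\Q[\alpha]$ with respect to the degree. It is therefore invertible and preserves pole orders, and the $X_i$ commute. The formula is the image of \eqref{main} under $\Xi$.
\end{proof}

\section{Conclusion}

The Yang--Baxter recursion has a closed solution in every irreducible module, with the same fillings as in the scalar case. It gives a denominator built from corners of subshapes of $\lambda$. It also gives the exact order of the pole at every value of $\alpha$ that is not a common root of $\mathfrak a_{v,\tau}$ and $\mathfrak r_{v,\tau}$. At a common root the order can depend on a nonlinear Diophantine condition on the label.

One question is not settled here. Our family distinguishes poles of orders $4$ and $5$. We do not know whether the mere existence of a pole can depend on such a condition, or whether regularity at a common root has a combinatorial criterion.

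\end{document}
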